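\documentclass[12pt]{article}
\usepackage[a4paper,text={16.8cm,22.4cm}]{geometry}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\hc}{\mathrm{h.c.}}

\begin{document}

\begin{center}
{\Large\bf The Running of Axion and ALP Couplings\\[1mm] at Next-to-Leading Order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The couplings of axions and axion-like particles (ALPs) are set at a high scale and measured at a low one. The evolution equations which connect the two are known at one-loop order in Yukawa couplings and two-loop order in gauge couplings. We extend these equations by one loop order above the weak scale, for arbitrary flavor structure. We derive all two-loop terms of order $Y^4$ and $\alpha_iY^2$, and all three-loop terms of order $\alpha_i^2Y^2$ and $\alpha_i^2\alpha_j$ which multiply the ALP--boson couplings. The calculation is analytic and applies to general gauge--Yukawa theories. It passes four tests based on supersymmetry and reproduces the known mixing of the gluon coupling into $b\to s$ transitions. The ALP--boson couplings are found to mix directly into the Higgs current. As an application we determine the subleading terms of the three-loop axion--electron coupling in the KSVZ model. For the single logarithm, obtained in two independent ways, we differ from a recent estimate.
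\end{abstract}

\section{Introduction}

Axions and axion-like particles (ALPs) appear when an approximate global symmetry is spontaneously broken at a high scale. Their leading interactions with the fields of the Standard Model (SM) have dimension five \cite{GKR}. Some of the most tightly constrained ones, such as the couplings to electrons and to flavor-changing quark currents, are in many models generated entirely by radiative corrections. Predictions for them are then only as accurate as the renormalization-group (RG) equations.

The equations in current use are those of Bauer, Neubert, Renner, Schnubel and Thamm \cite{BNRST}; see also \cite{Choi17,Camalich,Chala,Choi21}, and \cite{Bonilla,Bresciani,Bisht26} for later rederivations of parts of them. They contain the terms of order $Y^2$ and $\alpha_i^2$, and we refer to them as the leading order (LO). Beyond LO we know only of partial results. The three-loop running of the singlet axial current in QCD is due to Larin \cite{Larin}. The mixing of the ALP--gluon coupling into the $b\to s$ current was calculated in \cite{Chakraborty}, and two-loop effects in this transition were studied further in \cite{Bisht24}. For theories without gauge fields, two-loop current counterterms have been computed in work on the local RG \cite{FGS,JO}. The recent two-loop results for the SM effective field theory \cite{Born} and for general bosonic effective theories \cite{Guedes} do not cover ALP--fermion couplings. Most recently, Choi, Im, Seong and Song \cite{Choi26} estimated a subleading logarithm in the KSVZ axion--electron coupling. They noted that a systematic analysis at next-to-leading order (NLO) requires higher-order RG equations, and left it open.

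In this work we derive these equations. The main result is (\ref{RGEF})--(\ref{RGEphi}). It includes all gauge couplings and the full Yukawa matrices, it is complete at two-loop order, and it contains every three-loop term proportional to the ALP--boson couplings. We treat the ALP as a spacetime dependence of the couplings, an idea taken from the local RG \cite{Osborn,JO,KerenZur}, and use infrared rearrangement \cite{Vladimirov} to reduce the two-loop graphs to one-loop quantities. Three published results enter as input: the non-renormalization of the anomaly, three terms of the two-loop anomalous dimension of a scalar field, and Larin's QCD result. Each is stated where it is used.

\section{ALP couplings above the weak scale}

\subsection{Operator basis}

With $v_\mu=\partial_\mu a/f$, the ALP interactions are
\begin{equation}\label{L}
 {\cal L}=v^\mu\Big[\sum_\psi\bar\psi\,c_\psi\gamma_\mu\psi
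 +c_\phi\big(\phi^\dagger iD_\mu\phi+\hc\big)\Big]
 +\frac af\sum_{V=G,W,B}c_{VV}\frac{\alpha_V}{4\pi}\,V_{\mu\nu}\tilde V^{\mu\nu}.
\end{equation}
We use the sign conventions of \cite{BNRST} and work to first order in $1/f$. The $c_\psi$ are hermitian matrices in generation space. We write $F=Q,L$ for the doublets and $f=u,d,e$ for their singlet partners. The Yukawa interactions are $-(\bar Q\tilde\phi Y_uu+\bar Q\phi Y_dd+\bar L\phi Y_ee+\hc)$, and we set $\sigma_u=-1$, $\sigma_d=\sigma_e=1$.

The Higgs coupling $c_\phi$ is redundant. It can be removed at any scale by the shift $c_\psi\to c_\psi+\beta_\psi c_\phi$, where $\beta_f-\beta_F=\sigma_f$ and $3\beta_Q+\beta_L=0$ \cite{BNRST}. We keep it for bookkeeping.

\subsection{An equivalent form of the Lagrangian}

The rotation $\psi\to e^{ic_\psi a/f}\psi$, $\phi\to e^{ic_\phi a/f}\phi$ removes the derivative couplings. It replaces $Y_f$ by $Y_f+i\Delta_f\,a/f$ and $c_{VV}$ by $\tilde c_{VV}$, where
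\begin{equation}\label{inv}
\begin{aligned}
 \Delta_f&=Y_fc_f-c_FY_f+\sigma_fc_\phi Y_f\,,\\
 \tilde c_{VV}&=c_{VV}-\sum_FS_V(F)\,\Tr\,c_F+\sum_fS_V(f)\,\Tr\,c_f\,.
\end{aligned}
\end{equation}
Here $S_V$ is the total Dynkin index of a multiplet, e.g.\ $S_G(Q)=1$ and $S_G(u)=\frac12$. We use the Adler--Bardeen theorem in its standard form \cite{AB,Larin,CKSB}: the operators can be renormalized such that the $c_{VV}$ are scale independent and the second relation in (\ref{inv}) is exact. This fixes the treatment of currents inserted in anomalous triangle graphs.

In the rotated Lagrangian, the counterterms without derivatives of $a$ are those of the SM, evaluated with the rotated Yukawa matrices. By flavor covariance they do not change the rotation. The counterterms with one derivative are products of $v_\mu$ with gauge-invariant currents, and they renormalize $c_\psi$ and $c_\phi$. The derivatives $\dot c\equiv dc/d\ln\mu$ are therefore linear in $\Delta_f$ and $\tilde c_{VV}$, and they follow from self-energy graphs in a background with constant $v_\mu$.

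From now on all gauge and Yukawa couplings are divided by $4\pi$, and quartic couplings by $16\pi^2$. With $a_V=\alpha_V/(4\pi)$ we define for each field $i$
\begin{equation}\label{CTheta}
 \C_i=\sum_Va_V\,C_V(i)\,,\qquad
 \Theta_i=6\sum_Va_V^2\,\tilde c_{VV}\,C_V(i)\,.
\end{equation}
The Casimir invariant $C_V(i)$ is $\frac43$ for color triplets, $\frac34$ for weak doublets, and the squared hypercharge for $V=B$. Since $c_{VV}$ comes with a loop factor, two-loop graphs containing it give three-loop terms in the RG equations.

\section{Two-loop renormalization of the currents}
\label{sec:3}

Consider a theory of left-handed fermions and real scalars with at most one abelian gauge factor and interactions $-\frac12(\phi_a\psi^Ty_a\psi+\hc)-\frac1{4!}\lambda_{abcd}\,\phi_a\phi_b\phi_c\phi_d$. The Yukawa contributions to the one-loop field anomalous dimensions are $s=\frac12y_a^\dagger y_a$ and $t_{ab}=\mathrm{Re}\,\Tr(y_a^\dagger y_b)$. We use Euclidean momenta, $d=4-2\epsilon$, $\overline{\rm MS}$ subtraction and an anticommuting $\gamma_5$. The propagators are $S(k)=-i\slashed k/k^2$, $1/k^2$ and $D_{\mu\nu}=[\delta_{\mu\nu}-(1-\xi)k_\mu k_\nu/k^2]/k^2$. The gauge vertices in the action are $-igT\gamma_\mu$ and $-gT(p+p')_\mu$.

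\subsection{Reduction to one-loop quantities}

Let $\delta_j$ be the sum of the charges $c$ of the fields absorbed at the vertex $j$. In the SM, multiplication by $\delta_j$ means $Y_f\to\Delta_f$ or $Y_f^\dagger\to-\Delta_f^\dagger$. The $a$-dependent phase injects the momentum $q_j=-\delta_jv$ at this vertex.

After subdivergences are accounted for, the derivative of a self-energy graph with respect to $\ln\mu^2$ is a polynomial in the momenta. Its part linear in the $q_j$ has the form $i\sum_ju_j\slashed q_j$ for a fermion and $2p\cdot\sum_ju_jq_j$ for a scalar. We measure the external momentum $p$ symmetrically between the two legs, which corresponds to the usual hermitian wave-function factors. The $u_j$ are then odd under the reflection which exchanges the legs, and scale independence requires
\begin{equation}\label{rule}
 \dot c=2\sum_{\rm graphs}\sum_ju_j\,\delta_j\,.
\end{equation}
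The weight $w_{jk}=u_j-u_k$ is found by sending a momentum $q$ along any path from $j$ to $k$ and differentiating. If $j$ and $k$ are the external vertices, $w_{jk}$ is the contribution of the graph to the field anomalous dimension. At one loop $w_{12}=s$ or $t$, which gives the LO Yukawa terms.

After differentiation the graphs diverge logarithmically. We set the external momenta to zero and restrict one loop momentum to $k^2>m^2$, which does not affect the overall counterterm. A one-loop graph with integrand $N(k)/k^4$ has the renormalized value
\begin{equation}
 n_0\,\ell+n_1\,,\qquad \ell=\ln\frac{\mu^2}{m^2}\,,\qquad
 (1+\epsilon)\langle N\rangle_d=n_0+\epsilon\,n_1+\dots,
\end{equation}
where $\langle N\rangle_d$ is the angular average and $1+\epsilon$ comes from the measure. Table~\ref{tab:outer} lists the cases we need.

\begin{table}[h]
\centering
\begin{tabular}{clcccc}
\hline
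 & Graph & Unit & $\langle N\rangle_d$ & $n_0$ & $n_1$\\ \hline
(a) & fermion, Yukawa loop, $q$ on fermion line & $i\slashed q\,y^\dagger y$ & $1-\frac2d$ & $\frac12$ & $\frac14$\\[1mm]
(b) & fermion, Yukawa loop, $q$ on scalar line & $i\slashed q\,y^\dagger y$ & $\frac2d$ & $\frac12$ & $\frac34$\\[1mm]
(c) & scalar, Yukawa loop, $p$, $q$ on different lines & $2p\cdot q\,t$ & $1$ & $1$ & $1$\\[1mm]
(d) & fermion, gauge loop, $q$ on fermion line & $i\slashed q\,\C$ & $\frac{(d-2)^2}d-1+\xi$ & $\xi$ & $\xi-\frac32$\\[1mm]
(e) & scalar, gauge loop, $\xi=0$ & $p^2\,\C$ & $\frac4d-4$ & $-3$ & $-\frac52$\\[1mm]
(f) & fermion, gauge loop with ALP vertex & $i\slashed v\,\Theta$ & $\frac4d$ & $1$ & $\frac32$\\[1mm] \hline
\end{tabular}
\caption{\label{tab:outer} One-loop self-energy graphs which serve as outer loops.}
\end{table}

In the two-loop graphs below, the path can be chosen such that at most one subgraph remains divergent. Let $k$ be the momentum of the outer loop, and let the renormalized subgraph contain $zL_k$ times the tree-level structure, with $L_k=\ln(\mu^2/k^2)$. Then
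\begin{equation}\label{master}
 w=R-z\,n_1\,,
\end{equation}
where $R$ is the four-dimensional angular average of the outer integrand, with the renormalized subgraph inserted at $L_k=0$.

To derive this, note that the renormalized two-loop graph depends only on $\ell$, and that its overall counterterm does not depend on $m$. Its derivative with respect to $\ell$ is thus the angular average of the subtracted integrand at $k^2=m^2$. This is finite and equals $R+zn_0\ell$. The running of the coupling renormalized by the subgraph accounts for $z(n_0\ell+n_1)$, and the remainder is (\ref{master}). Only renormalized one-loop quantities enter, so no further prescription for $\gamma_5$ is needed at two loops.

The subgraphs are computed in Appendix~\ref{app:A}. The self-energies, in units of $i\slashed k$ and $k^2$, are
\begin{equation}\label{SE}
 \Sigma=s\,(L_k+2)+\xi\,\C\,(L_k+1)\,,\qquad
 \Pi=t\,(L_k+2)-\C\big[(3-\xi)L_k+4\big]\,.
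\end{equation}
At a Yukawa vertex we label the fermions by 1, 2 and the scalar by 3. Their generators sum to zero, so gauge-boson exchange between two of them gives $K_{12}=\frac12(\C_1+\C_2-\C_3)$ or a permutation. When fermion 1 has zero momentum, the vertex correction is
\begin{equation}\label{vertex}
 -y_by_a^\dagger y_b\,(L_k+1)
 +y_a\Big\{K_{12}\big[(3+\xi)L_k+1+\xi\big]+K_{13}\,\xi L_k+K_{23}\,(\xi L_k+3)\Big\}\,.
\end{equation}
An undifferentiated self-energy multiplies the outer integrand by $-\Sigma$ or $-\Pi$. A term $i[A\slashed q+A'\slashed k\,k\cdot q/k^2]$ in the inverse fermion propagator gives
\begin{equation}\label{AA}
 R_{\rm(a)}=\frac A2-\frac{A'}4\,,\qquad R_{\rm(c)}=A+\frac{A'}4\,,\qquad
 R_{\rm(d)}=\xi A-\frac{3-\xi}4A'\,.
\end{equation}
Differentiating the Yukawa self-energy of a fermion yields $A=s(L_k+2)$ and $A'=-2s$. For a scalar it yields $t(L_k+1)$ times the tree-level term $2k\cdot q$.

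\subsection{Yukawa contributions}

There are three fermion graphs of order $y^4$. Graph F1 has a self-energy on the fermion line, F2 has one on the scalar line, and F3 has crossed scalar lines. For scalars, graph S1 has a self-energy on one of the fermion lines. In each graph we number the vertices from 1 (incoming leg) to 4 (outgoing leg). Omitting the coupling factor of the outer loop, and that of the vertex subgraph in F3, we find from (\ref{master})
\begin{equation}\label{wY}
\begin{aligned}
 &\text{F1:}& w_{14}&\overset{\rm(b)}=-s+\tfrac34s=-\tfrac14s\,,&\qquad
 w_{23}&\overset{\rm(a)}=\tfrac32s-\tfrac14s=\tfrac54s\,,\\
 &\text{F2:}& w_{14}&\overset{\rm(a)}=-t+\tfrac14t=-\tfrac34t\,,&
 w_{23}&\overset{\rm(b)}=\tfrac12t-\tfrac34t=-\tfrac14t\,,\\
 &\text{F3:}& w_{24}&\overset{\rm(b)}=-\tfrac12+\tfrac34=\tfrac14\,,&
 w_{34}&\overset{\rm(a)}=-\tfrac12+\tfrac14=-\tfrac14\,,\\
 &\text{S1:}& w_{12}&\overset{\rm(c)}=-2s+s=-s\,,&
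 w_{23}&\overset{\rm(c)}=\tfrac32s-s=\tfrac12s\,.
\end{aligned}
\end{equation}
Together with $u_4=-u_1$ and $u_3=-u_2$ this determines all $u_j$.

Two scalar graphs remain, the crossed graph S2 and the quartic sunset graph. For them we use that the two-loop scalar anomalous dimension contains, in any covariant gauge \cite{MV,LWX},
\begin{equation}\label{gammaS}
 \gamma_{ab}\supset-\mathrm{Re}\,\Tr\big(y_ay_c^\dagger y_by_c^\dagger\big)
 +\tfrac1{12}\lambda_{acde}\lambda_{bcde}
 +5\,\mathrm{Re}\,\Tr\big(\C\,y_a^\dagger y_b\big)\,.
\end{equation}
The reflection of S2 leaves its two internal vertices fixed, so they have $u_j=0$. The sunset graph has no internal vertex. The first two terms of (\ref{gammaS}) therefore fix both graphs. The sunset graph has $u=\pm\frac1{24}\lambda\lambda$ and does not contribute in the SM, where the quartic vertex has $\delta_j=0$. For the others we obtain
\begin{equation}\label{uY}
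\begin{array}{lll}
 \text{F1:}& y_a^\dagger y_by_b^\dagger y_a\,,& u=\big(-\tfrac1{16},\tfrac5{16},-\tfrac5{16},\tfrac1{16}\big)\,,\\[1mm]
 \text{F2:}& y_b^\dagger y_a\,t_{ab}\,,& u=\big(-\tfrac38,-\tfrac18,\tfrac18,\tfrac38\big)\,,\\[1mm]
 \text{F3:}& y_b^\dagger y_ay_b^\dagger y_a\,,& u=\big(0,\tfrac14,-\tfrac14,0\big)\,,\\[1mm]
 \text{S1:}& \mathrm{Re}\,\Tr(y_b^\dagger y_cy_c^\dagger y_a)\,,\quad& u=\big(-\tfrac34,\tfrac14,-\tfrac14,\tfrac34\big)\,,\\[1mm]
 \text{S2:}& \mathrm{Re}\,\Tr(y_by_c^\dagger y_ay_c^\dagger)\,,& u=\big(-\tfrac12,0,0,\tfrac12\big)\,.
\end{array}
\end{equation}
Here $\mathrm{Re}\,\Tr$ is the average over the two chiralities of the fermion loop, each with its own $\delta_j$. The values of $u_1-u_4$ for the first four graphs agree with the field anomalous dimensions of \cite{MV,LWX}. These pure Yukawa graphs also appear in \cite{FGS,JO}, and we claim no novelty for their evaluation.

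\subsection{Mixed gauge--Yukawa contributions}

At order $g^2y^2$ there are only two Yukawa vertices, and we need the weight of a path between them. In the self-energy of fermion 1, the gauge boson connects two lines $(ij)$. In units of $y^\dagger y$ the six classes give
\begin{equation}
\begin{aligned}
 (22):&\quad \C_2\big(-\tfrac\xi2+\tfrac{3\xi}4\big)&&\text{(b)},\qquad&
 (12):&\quad 2K_{12}\big(\tfrac{1+\xi}2-\tfrac{3(3+\xi)}4\big)&&\text{(b)},\\
 (33):&\quad \C_3\big(2-\tfrac{3-\xi}4\big)&&\text{(a)},&
 (13):&\quad 2K_{13}\big(0-\tfrac\xi4\big)&&\text{(a)},\\
 (11):&\quad \tfrac12\C_1\big(\tfrac{3+3\xi}2-\xi+\tfrac32\big)&&\text{(d)},&
 (23):&\quad 2K_{23}\big(\tfrac32-\tfrac\xi4\big)&&\text{(a)}.
\end{aligned}
\end{equation}
In the classes $(12)$ and $(13)$ the path follows the line to which the gauge boson is not attached, and the factor 2 counts the mirror graph. In the class $(23)$ it follows the two fermion propagators, which contribute equally. In all three cases the derivative removes one of the two overlapping subdivergences. The gauge parameter cancels in the sum,
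\begin{equation}\label{wgF}
 w_\psi=y^\dagger y\,\Big(-\frac74\,\C_1-\frac14\,\C_2+\frac92\,\C_3\Big)\,.
\end{equation}

For the scalar we use Landau gauge and start from the last term of (\ref{gammaS}), which is $\frac52t\,(\C_1+\C_2)$. Graphs in which both Yukawa vertices are external depend only on $p+q$, so their weight equals their contribution to $\gamma$. In the other graphs, each gauge vertex on an external leg supplies a factor $2p_\mu$. There are two types.

If the gauge boson spans the fermion loop, the divergence is proportional to $p^2$. Loop (e) shows that this graph contributes $(6-\frac52)\,t\,\C_3$ to $\gamma$, and it contributes nothing to $w$.

If the gauge boson joins an external leg to the fermion loop, we need the scalar--gauge vertex transverse to $k$, at first order in $p+q$. It equals $t\,(L_k+1)$ times the tree-level vertex. Each of the two mirror configurations then gives $(-3+\frac52)\,t\,\C_3\;p\cdot(p+q)$. Together they contribute $-t\,\C_3$ to $\gamma$ but only $-\frac12t\,\C_3$ to $w$. Hence $w-\gamma=(-\frac72+\frac12)\,t\,\C_3$, and
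\begin{equation}\label{wgS}
 w_\phi=t\,\Big[\frac52\,(\C_1+\C_2)-3\,\C_3\Big]\,.
\end{equation}

\subsection{Contributions of the ALP--boson couplings}
\label{sec:theta}

The ALP vertex adds a term $E_{\mu\nu\beta}k_\beta/k^4$ to the gauge-boson propagator, with $k$ flowing from $\nu$ to $\mu$. The four-dimensional tensor $E_{\mu\nu\beta}$ is dual to $4a_V\tilde c_{VV}v$. On left-handed spinors, and summed over gauge groups,
\begin{equation}\label{E}
 g^2C\,\gamma_\mu\gamma_\rho\gamma_\nu E_{\mu\nu\beta}
 =\tfrac43\,\Theta\,\big(\delta_{\rho\beta}\slashed v-v_\rho\gamma_\beta\big)\,.
\end{equation}
The sign is opposite for right-handed spinors. The renormalized one-loop self-energy is
\begin{equation}\label{SEtheta}
 i\Theta\Big[\slashed v\,\Big(L_k+\frac43\Big)+\frac23\,\frac{\slashed k\,k\cdot v}{k^2}\Big]\,.
\end{equation}
This defines our scheme. It is the one labeled $\delta_1=0$ in \cite{BNRST}. A general scheme replaces $\frac43$ by $\frac43+\delta_1$ in (\ref{SEtheta}), and its couplings to left-handed fermions are $c-\delta_1\Theta$. We denote by $\hat w$ the weight of $i\slashed v$ or $2p\cdot v$. Such a term contributes $-2\hat w$ to $\dot c$, so that (\ref{SEtheta}) gives the LO term $-2\Theta$.

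The graphs containing Yukawa couplings fall into the same classes $(ij)$ as before. We write $\hat K_{ij}$ for $K_{ij}$ with $\C\to\Theta$. The class $(33)$ vanishes by the antisymmetry of $E$. In the classes $(12)$ and $(13)$ the Yukawa-vertex subgraph is now convergent, and the divergent subgraph is the gauge vertex. Its transverse part is obtained from the tree-level vertex by
\begin{equation}\label{gaugevertex}
 T_1\to-s\,\big[T_2\,L_k+T_3\,(L_k+2)\big]\,.
\end{equation}
The class $(23)$ has no subdivergence. Its vertex subgraph $\Gamma(k)$ satisfies $\langle\slashed k\,\Gamma\rangle=-\hat K_{23}\slashed v$, as shown in Appendix~\ref{app:A}, and the outer integrand is $i\slashed k\,\Gamma/k^4$. In the class $(22)$ we insert (\ref{SEtheta}) with a minus sign, because the Yukawa vertex flips the chirality. In units of $y^\dagger y$ we obtain
\begin{equation}\label{thetalist}
\begin{aligned}
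 (22):&\quad \Theta_2\big(-\tfrac12+\tfrac14\big)&&\text{(a)},\qquad&
 (12):&\quad 2\hat K_{12}\big(0-\tfrac34\big)&&\text{(f)},\qquad& (23):&\quad-\hat K_{23}\,,\\
 (11):&\quad \Theta_1\big(-1+\tfrac34\big)&&\text{(f)},&
 (13):&\quad 2\hat K_{13}\big(1-\tfrac34\big)&&\text{(f)}.
\end{aligned}
\end{equation}

Next consider a scalar which is absorbed together with two left-handed fermions. Graphs with the gauge boson attached to an external leg vanish, since only $p$ and $k$ are available to contract $E_{\mu\nu\beta}$. Inserting (\ref{SEtheta}) in loop (c) gives $-t\,(\Theta_1+\Theta_2)(\frac32-1)$. The exchange between the two fermions has no subdivergence after one derivative with respect to $p$. This derivative acts on either of two propagators, with equal results. The sum has the integrand $t\,\mathrm{tr}(\slashed p\slashed k\,\Gamma)/k^4$, where now $\langle\slashed k\,\Gamma\rangle=-\hat K_{12}\slashed v$, and hence the weight $-2t\hat K_{12}$. Altogether,
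\begin{equation}\label{wtheta}
 \hat w_\psi=y^\dagger y\,\Big(-\frac14\Theta_1-\frac74\Theta_2+\frac12\Theta_3\Big)\,,\qquad
 \hat w_\phi=t\,\Big[-\frac32(\Theta_1+\Theta_2)+\Theta_3\Big]\,.
\end{equation}

Graphs without Yukawa couplings cannot renormalize a scalar current at this order, because they contain no second Levi--Civita tensor. For fermion currents, matter loops enter only through the vacuum polarization $a_V[\frac23S_V^\psi(L_k+\frac53)+\frac13S_V^\phi(L_k+\frac83)]$. Here $S_V^\psi$ and $S_V^\phi$ are the total Dynkin indices of the Weyl fermions and complex scalars. Inserting this on either side of the ALP vertex in loop (f) gives the relative correction
\begin{equation}\label{bubble}
 -2a_V\Big[\tfrac23S_V^\psi\big(\tfrac53-\tfrac32\big)+\tfrac13S_V^\phi\big(\tfrac83-\tfrac32\big)\Big]
 =-a_V\Big(\tfrac29S_V^\psi+\tfrac79S_V^\phi\Big)\,.
\end{equation}
The remaining graphs are those of QCD. For $n_f$ fundamental Dirac fermions, the anomalous dimension of the singlet axial current with respect to $\ln\mu^2$ is \cite{Larin}
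\begin{equation}
 -6C_Fn_f\,a^2+\Big[\Big(18C_F^2-\frac{142}3C_FC_A\Big)n_f+\frac43C_Fn_f^2\Big]a^3\,.
\end{equation}
By (\ref{inv}) the same relative correction, $a\,(-3C_F+\frac{71}9C_A-\frac29n_f)$, applies to the coefficient of $\tilde c_{VV}$. Larin keeps the Levi--Civita tensor outside the subtraction, which corresponds to $\delta_1=0$. The $n_f$ term is sensitive to $\delta_1$ and indeed agrees with (\ref{bubble}). The $C_F^2$ term comes from abelian exchanges along one open line, so for a product group $aC_F$ becomes $\C_i$. The pure gauge contribution for a left-handed fermion is therefore $\dot c_i=-2G_i$, where
\begin{equation}\label{G}
\begin{aligned}
 G_i&=6\sum_Va_V^2\,\tilde c_{VV}\,C_V(i)\,\big(1+r_Va_V-3\,\C_i\big)\,,\\
 r_V&=\frac{71}9\,C_V({\rm adj})-\frac29\,S_V^\psi-\frac79\,S_V^\phi\,.
\end{aligned}
\end{equation}

Relations (\ref{rule}), (\ref{uY}), (\ref{wgF}), (\ref{wgS}), (\ref{wtheta}) and (\ref{G}) give the NLO evolution in the general theory. Appendix~\ref{app:B} tests the terms involving Yukawa couplings against supersymmetry.

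\section{Evolution equations at next-to-leading order}

\subsection{Results for the SM}

Let $N_u=N_d=3$ and $N_e=1$, and define
\begin{equation}
 H_f=Y_fY_f^\dagger\,,\quad P_f=\Delta_fY_f^\dagger\,,\quad
 T=\sum_fN_f\Tr H_f\,,\quad X=\sum_f\sigma_fN_f\Tr P_f\,.
\end{equation}
We write $u'=d$ and $d'=u$, and set $H_{e'}=P_{e'}=0$. The coupling factors are those of the one-loop Yukawa $\beta$-functions: $y^\dagger y$ is $\sum_fH_f$ for a doublet and $2Y_f^\dagger Y_f$ for a singlet, $t=T$, and $y_by_a^\dagger y_b$ becomes $-H_{f'}Y_f$. An incoming Higgs doublet is absorbed by $Y_d$, $Y_e$ or $Y_u^\dagger$, which accounts for the signs $\sigma_f$. The constants in (\ref{G}) are
\begin{equation}
 r_G=\frac{67}3\,,\qquad r_W=\frac{253}{18}\,,\qquad r_B=-\frac{47}{18}\,.
\end{equation}
Inserting these factors in the results of Section~\ref{sec:3}, we find
\begin{align}
 \dot c_F={}&-2G_F-\frac12\sum_f\Big(1-\frac32T-\frac72\C_F-\frac12\C_f+9\,\C_\phi\Big)\big(P_f+P_f^\dagger\big)\notag\\
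 &+\frac12\sum_f\big(\Theta_F+7\Theta_f-2\Theta_\phi-\sigma_fX\big)H_f\notag\\
 &+\frac14\sum_f\Big[H_fP_f^\dagger+5H_fP_f-2H_{f'}P_f+\hc\Big]\,,\label{RGEF}\\[2mm]
 \dot c_f={}&\;2G_f+\Big(1-\frac32T-\frac72\C_f-\frac12\C_F+9\,\C_\phi\Big)\big(Y_f^\dagger\Delta_f+\Delta_f^\dagger Y_f\big)\notag\\
 &-\big(\Theta_f+7\Theta_F-2\Theta_\phi-\sigma_fX\big)Y_f^\dagger Y_f\notag\\
 &-\frac14\Big[Y_f^\dagger\big(H_f+H_{f'}\big)\Delta_f+Y_f^\dagger\big(5P_f+P_{f'}\big)Y_f+\hc\Big]\,,\label{RGEf}\\[2mm]
 \dot c_\phi={}&\sum_f\sigma_fN_f\,\Tr\Big[\big(2+5\,\C_F+5\,\C_f-6\,\C_\phi-6H_f\big)P_f
 -\big(3\Theta_F+3\Theta_f-2\Theta_\phi\big)H_f\Big]\notag\\
 &+3\,\mathrm{Re}\,\Tr\big(H_uP_d-H_dP_u\big)\,.\label{RGEphi}
\end{align}
The sums in (\ref{RGEF}) run over the singlet partners of $F$. In the basis without the Higgs operator, one sets $c_\phi=0$ and adds $\beta_\psi\dot c_\phi$ to each $\dot c_\psi$.

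The terms containing $T$ and $X$ come from graph F2. Graph F3 gives the term $-\frac12H_{f'}P_f+\hc$ in (\ref{RGEF}) and contributes $Y_f^\dagger P_{f'}Y_f+\hc$ to (\ref{RGEf}). The coefficient of the last trace in (\ref{RGEphi}) is the sum of $-3$ from S1 and $+6$ from S2.

At LO these equations reduce to those of \cite{BNRST}. The omitted terms are three-loop terms proportional to $\Delta_f$ and four-loop terms proportional to $\tilde c_{VV}$. Apart from the partial results named in the Introduction, we are not aware of an earlier derivation of the NLO terms. They are to be combined with the one-loop weak-scale matching conditions of \cite{BNRST} at $\delta_1=0$, and with high-scale boundary conditions in the same scheme.

\subsection{Top-quark and QCD effects}

We now keep only $a_s=a_G$ and $a_t=y_t^2/(16\pi^2)$, where $y_t$ has its usual normalization. In the basis where $Y_u$ is diagonal, the top-quark and electron couplings are $c_{tt}=[c_u-c_Q]_{33}-c_\phi$ and $c_{ee}=[c_e-c_L]_{11}+c_\phi$. The difference $c_\Delta=[c_Q]_{33}-[c_Q]_{11}$ multiplies $V_{ti}^*V_{tj}$ in the flavor-changing couplings of down-type quarks. We obtain
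\begin{equation}\label{top}
\begin{aligned}
 \dot c_{tt}&=a_t\big(9+24a_s-33a_t\big)\,c_{tt}
 +a_s^2\big(32+\tfrac{1760}3a_s-240a_t\big)\,\tilde c_{GG}\,,\\
 \dot{\tilde c}_{GG}&=a_t\big(2-\tfrac{32}3a_s-\tfrac{21}2a_t\big)\,c_{tt}
 +a_s^2\big(96+1760a_s-64a_t\big)\,\tilde c_{GG}\,,\\
 \dot c_{ee}&=-a_t\big(6+40a_s-18a_t\big)\,c_{tt}+144\,a_ta_s^2\,\tilde c_{GG}\,,\\
 \dot c_\Delta&=-a_t\big(1-\tfrac{16}3a_s-6a_t\big)\,c_{tt}+32\,a_ta_s^2\,\tilde c_{GG}\,.
\end{aligned}
\end{equation}
The first two equations still form a closed system, and the other two then follow by integration.

For $\alpha_s=0.108$ and $y_t=0.94$, the coefficient of $c_{tt}$ changes by $+4\%$ in $\dot c_{ee}$ and by $-8\%$ in $\dot c_\Delta$. The QCD correction to the gluon-induced quark couplings is $\frac{55}3a_s\approx16\%$. The last terms in $\dot c_{ee}$ and $\dot c_\Delta$ have no LO counterpart. Through them the gluon coupling feeds the lepton and flavor-changing couplings directly, without first generating $c_{tt}$.

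The last term in $\dot c_\Delta$ can be compared with \cite{Chakraborty}. With $\Theta=8a_s^2\tilde c_{GG}$, our result contains $-a_t(c_{tt}-4\Theta)$, whereas eqs.~(4) and (5) of that paper give the combination $c_{tt}-2\Theta$. Those authors represent the currents by antisymmetrized products of three Dirac matrices. This replaces the average $1-\frac2d$ in loop (a) by $\frac6d-1$, so that $n_1=\frac54$. The entry $(22)$ in (\ref{thetalist}) then increases by $\Theta$, and our expression becomes $-a_t(c_{tt}-2\Theta)$. The two calculations agree.

\section{The axion--electron coupling in the KSVZ model}

In the minimal KSVZ model \cite{Kim,SVZ} the axion couples only to a heavy electroweak-singlet quark of mass $M$. The electron coupling then arises at order $a_ta_s^2$ \cite{BNRST,Choi21,Choi26}. Its single logarithm is scheme independent and provides a test of the new mixing into the Higgs current.

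For a soft axion and gluons of momentum $k$, the heavy-quark triangle equals the local vertex times ${\cal F}(k^2/M^2)$, where
\begin{equation}
 {\cal F}(z)=\int_0^1\frac{dx}{1+x(1-x)z}\,.
\end{equation}
In the full theory loop (f) is thus $\int_{m^2}^\infty{\cal F}\,dk^2/k^2=\ln(M^2/m^2)+2$ for $m\ll M$, while in the effective theory it is $\ell+\frac32$. It follows that $c_Q(M)=-c_u(M)=\frac12\Theta$, and hence $c_{tt}(\mu)=-\Theta\,[1+2\ln(M^2/\mu^2)]$. The third equation in (\ref{top}) becomes
\begin{equation}
 \dot c_{ee}=-6a_tc_{tt}+18a_t\Theta=12a_t\Theta\,\Big(2+\ln\frac{M^2}{\mu^2}\Big)\,.
\end{equation}
The one-loop matching term proportional to $c_{tt}$ vanishes at $\mu=m_t$ \cite{BNRST}, and the other threshold corrections carry no logarithm. With $L_M=\ln(M^2/m_t^2)$, integration gives
\begin{equation}\label{ceeRG}
 c_{ee}=-24\,a_ta_s^2\,c_{GG}\,\big(L_M^2+4L_M+\text{const.}\big)\,.
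\end{equation}

This can be verified without the NLO equations. With the electroweak gauge couplings switched off, $c_{ee}$ is given by the kinetic mixing of the axion with the neutral Goldstone boson. At order $a_ta_s^2$ the mixing comes from a heavy-quark triangle and a top-quark triangle joined by two gluons. Each triangle is proportional to $\epsilon^{\mu\nu\alpha\beta}p_\alpha k_\beta$, so at order $p^2$ their form factors can be evaluated at $p=0$. Therefore
\begin{equation}
 c_{ee}=-24\,a_ta_s^2\,c_{GG}\,J\,,\qquad
 J=\int_0^\infty\!dz\,{\cal F}(z)\,{\cal F}\Big(\frac{m_t^2}{M^2}\,z\Big)\,,
\end{equation}
where the prefactor is fixed by the LO double logarithm. The Mellin transform of ${\cal F}$ is $\pi\,\Gamma^2(1-\omega)/[\sin(\pi\omega)\,\Gamma(2-2\omega)]$. Parseval's formula then gives, for a contour with $0<\mathrm{Re}\,\omega<1$,
\begin{equation}\label{J}
 J=\int\frac{d\omega}{2\pi i}\,\frac{2\pi^3\cos\pi\omega}{(1-2\omega)\sin^3\pi\omega}\,e^{\omega L_M}
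 =L_M^2+4L_M+8+{\cal O}\Big(\frac{m_t^2}{M^2}L_M^2\Big)\,.
\end{equation}
The terms shown are the residue at $\omega=0$. They confirm (\ref{ceeRG}) and supply the constant.

The ratio of the single to the double logarithm is $2/\ln(M/m_t)$, which is about one half for $M=10$\,TeV. Eq.~(24) of \cite{Choi26} quotes $4/[3\ln(M/m_t)]$ for the same ratio. We have not been able to trace the origin of this difference.

\section{Conclusions}

We have extended the RG equations for the dimension-5 couplings of an ALP above the weak scale to NLO. The result (\ref{RGEF})--(\ref{RGEphi}) holds for arbitrary Yukawa matrices and ALP couplings. The weights in Section~\ref{sec:3} apply equally to theories with additional scalars or fermions.

Near the weak scale, the new top-quark and QCD terms change the main LO mixing coefficients by 4--16\%. They also produce a direct mixing of the ALP--boson couplings into the Higgs current. In the KSVZ model this mixing supplies three quarters of the single logarithm in the axion--electron coupling, in the scheme used here. The three-loop terms proportional to $\Delta_f$ and the general two-loop matching conditions belong to the next order and have not been calculated.

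\appendix

\section{One-loop subgraphs}
\label{app:A}

All divergent subgraphs reduce to $I=\int_l[l^2(l+k)^2]^{-1}=\frac1\epsilon+L_k+2+{\cal O}(\epsilon)$ by means of
\begin{equation}\label{ints}
\begin{aligned}
 \int_l\frac{k^2}{l^4(l+k)^2}&=-(1-2\epsilon)I\,,&\qquad
 \int_l\frac{k^4}{l^4(l+k)^4}&=-2(1+\epsilon)(1-2\epsilon)I\,,\\
 \int_l\frac{l_\beta}{l^4(l+k)^2}&=-\epsilon I\,\frac{k_\beta}{k^2}\,,&
 \int_l\frac{(l+k)_\rho\,l_\beta}{l^4(l+k)^2}&=\frac I4\Big(\delta_{\rho\beta}-2\epsilon\frac{k_\rho k_\beta}{k^2}\Big)\,.
\end{aligned}
\end{equation}
The bare self-energies are $\Sigma=[s+\xi\,\C(1-\epsilon)]I$ and $\Pi=\{t-\C[2+(1-\xi)(1-2\epsilon)]\}I$. The vacuum polarization is $a_V[2(1-\epsilon)S_V^\psi+S_V^\phi]I/(3-2\epsilon)$. Contracting the last integral in (\ref{ints}) with (\ref{E}) gives $i\Theta I[\slashed v-\frac{2\epsilon}3(\slashed v-\slashed k\,k\cdot v/k^2)]$, from which (\ref{SEtheta}) follows.

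The four terms in (\ref{vertex}) come, in order, from
\begin{equation}\label{vints}
\begin{aligned}
 -\int_l\frac{(\slashed l+\slashed k)\slashed l}{l^4(l+k)^2}&=-(1-\epsilon)I\,,\\
 \int_l\frac{\gamma_\mu(\slashed l+\slashed k)\slashed l\gamma_\nu}{l^2(l+k)^2}\,D_{\mu\nu}(l)&=(d-1+\xi)(1-\epsilon)I\,,\\
 \int_l\frac{\slashed l\gamma_\mu(l-2k)_\nu}{l^2(l-k)^2}\,D_{\mu\nu}(l)&=\xi(1-2\epsilon)I\,,\\
 \int_l\frac{\gamma_\mu\slashed l\,(l+k)_\nu}{l^4}\,D_{\mu\nu}(k-l)&=\big[1+\epsilon-(1-\xi)(1-2\epsilon+2\epsilon^2)\big]I\,.
\end{aligned}
\end{equation}
The two terms in (\ref{gaugevertex}) come from the following integrals, with $\mu$ transverse to $k$:
\begin{equation}
 -\int_l\frac{(\slashed l+\slashed k)\gamma_\mu\slashed l}{l^4(l+k)^2}=\frac{1-2\epsilon}2\,I\,\gamma_\mu\,,\qquad
 \int_l\frac{2\slashed l\,l_\mu}{l^4(l+k)^2}=\frac12\,I\,\gamma_\mu\,.
\end{equation}

For scalar momenta $p_2$ and $p_1=p_2+k$, the fermion loop adds to the tree-level factor $(p_1+p_2)_\mu$ of the scalar--gauge vertex the term
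\begin{equation}
 t\,\bigg[p_{1\mu}I(p_1^2)+p_{2\mu}I(p_2^2)
 +\int_l\frac{k^2l_\mu-p_1^2(l+p_2)_\mu-p_2^2(l+p_1)_\mu}{l^2(l+p_1)^2(l+p_2)^2}\bigg]\,.
\end{equation}
The vertex is infrared finite at first order in $p_2$, so we may expand under the integrals and drop scaleless terms. The transverse part is then $2p_{2\mu}\,t\,(1-\epsilon)I$, which gives the factor $t\,(L_k+1)$ used for (\ref{wgS}).

The finite vertex subgraphs $\Gamma$ of Section~\ref{sec:theta} are, for each gauge group,
\begin{equation}
 K_{23}\int_l\frac{\gamma_\mu\slashed l\,(l+k)_\nu\,E_{\mu\nu\beta}(k-l)_\beta}{l^4(k-l)^4}\,,\qquad
 K_{12}\int_l\frac{\gamma_\mu\gamma_\nu\,E_{\mu\nu\beta}(k-l)_\beta}{l^2(k-l)^4}\,.
\end{equation}
In the first, antisymmetry replaces $(l+k)_\nu(k-l)_\beta$ by $2l_\nu k_\beta$, and only the part $\delta_{\rho\nu}/(2k^2)$ of $\int_ll_\rho l_\nu/[l^4(k-l)^4]$ contributes. The second follows from (\ref{ints}). Both equal $K\gamma_\mu\gamma_\nu E_{\mu\nu\beta}k_\beta/k^2$. With (\ref{E}) this gives $\langle\slashed k\,\Gamma\rangle=-\hat K\slashed v$.

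\section{Supersymmetric tests}
\label{app:B}

Consider a supersymmetric gauge theory with superpotential $Y\Phi_1\Phi_2\Phi_3$, and let $\C_+=\C_2+\C_3$. In dimensional reduction the two-loop anomalous dimension of $\Phi_1$ contains $2|Y|^2(\C_+-\C_1)$ \cite{MartinV2}. Promoting the couplings to superfields \cite{AGLR} predicts the running of the ALP couplings, which must be the same for $\psi_1$ and $\phi_1$. In components, the superpotential contributes $y^\dagger y=2|Y|^2$ and $t=|Y|^2$, the gaugino vertices contribute $y^\dagger y=t=2\,\C_i$, and each crossed graph carries a factor $-2K_{ij}|Y|^2$.

In the first test the superpotential vertices have charge $\delta$. The prediction is $\dot c=2\delta\,|Y|^2\partial\gamma/\partial|Y|^2$. The $\overline{\rm MS}$ coupling of $\psi_i\psi_j\phi_k$ is $Y[1+\frac12(\C_i+\C_j-2\,\C_k)]$ \cite{MartinV1}, which adds a conversion term through the one-loop equation.

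In the second test the gaugino vertices $\phi_i^*\psi_i\lambda$ have charge $x$. Equal running of $\psi_i$ and $\phi_i$ at one loop fixes $\Theta_i=3x\,\C_i$, and the prediction is $\dot c=2x\,g^2\partial\gamma/\partial g^2$. In dimensional reduction, contracting (\ref{E}) with the metric of the loop momenta gives $d-1$ instead of 3, so that $\delta_1=-\frac23$. In our scheme the vertex $\psi_i\psi_j\phi_k$ therefore has charge $-\frac23(\Theta_i+\Theta_j)$, which is the conversion term.

The contributions to $\dot c$, in units of $2\delta|Y|^2$ and $2x|Y|^2$ respectively, are
\begin{equation*}
\begin{array}{l|ccccc}
 &\text{conversion}&\text{gauge boson}&\text{F1 or S1}&\text{F2}&\text{F3 or S2}\\ \hline
 \delta,\ \psi_1&\C_1-\frac12\C_+&-\frac72\C_1+\frac{17}4\C_+&-\frac14\C_+&-\frac12\C_1-\frac32\C_+&\C_1\\[1mm]
 \delta,\ \phi_1&-2\C_1+\C_+&-3\C_1+\frac52\C_+&\C_1-\frac32\C_+&&2\C_1\\[1mm]
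 x,\ \psi_1&-2\C_1-\C_+&\frac32\C_1+\frac{15}4\C_+&-\frac54\C_+&-\frac32\C_1-\frac12\C_+&\C_+\\[1mm]
 x,\ \phi_1&-2\C_+&-3\C_1+\frac92\C_+&3\C_1-\frac12\C_+&&-2\C_1
\end{array}
\end{equation*}
Every row sums to $2(\C_+-\C_1)$, as predicted. Each coefficient in (\ref{wgF}), (\ref{wgS}) and (\ref{wtheta}) enters these sums, and none was adjusted to satisfy them.

\end{document}
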